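\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\pbar}{\bar\psi}
\newcommand{\nb}{{\bar n}}
\newcommand{\yb}{\bar y}
\newcommand{\ab}{\bar a}
\newcommand{\lD}{\overleftarrow{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\begin{center}
{\bf\Large Complete twist-4 photon helicity-flip amplitude\\[1mm]
in DVCS at tree level}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate the $1/Q^2$ term of the photon helicity-flip amplitude in deeply
virtual Compton scattering at tree level, keeping all quark-gluon correlations.
The result holds for any target and for a real or virtual final photon. The
correction to the Wandzura-Wilczek approximation starts with a single gluon and
can be written entirely in terms of three-parton distributions. Its part of
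geometric twist three is fixed, through an explicit coefficient function, by the
two-point distributions which already enter the longitudinal amplitude. The rest
starts with operators of dimension six. We give regularity conditions on the
distributions, allowing for discontinuities, under which the complete amplitude
is finite for a real photon.
\end{abstract}

\section*{\normalsize\bf Introduction}

Deeply virtual Compton scattering (DVCS) \cite{DVCS} is the main source of
information on generalized, or skewed, parton distributions (GPDs). The
amplitude in which the photon helicity changes by two units has a special role.
At leading twist it is of order $\alpha_s$ and measures the gluon transversity
GPDs \cite{gluon}. Quarks contribute to it at order $1/Q^2$, but already at tree
level. At moderate $Q^2$ the two terms compete, and the second has to be known
before the first can be extracted.

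Kivel and Mankiewicz \cite{KM} obtained the $1/Q^2$ term in the Wandzura-Wilczek
(WW) approximation, in which quark-gluon operators are dropped. They left open
the calculation of the multiparton terms and the question whether these terms
factorize. They also argued that such terms need two transverse gluons and may
therefore be small.

Later work has greatly extended the kinematic corrections, that is, those given
by twist-2 GPDs. They are known for all helicity amplitudes to order $1/Q^2$
\cite{BMP,BMMP} and, from the conformal operator product expansion \cite{BJM20},
to order $1/Q^4$ \cite{BJM22,BJM25}. Two virtual photons were treated for a
scalar target in \cite{MPSW}. Genuine quark-gluon correlations are omitted in
all of these papers. They are understood at order $1/Q$ \cite{tw3,SS}, and the
methods needed at order $1/Q^2$ have long been used in inclusive scattering
\cite{EFP,BB}, where the twist-4 helicity flip was discussed in \cite{Sather}.
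The closest off-forward result is that of Ref.~\cite{BKSV} for
$\gamma^*\gamma\to f_2(1270)$, where the twist-3 part of a two-particle
distribution amplitude is kept in a WW-type formula, following \cite{BK}. We
shall see that this accounts for one part of the quark-gluon contribution. To
our knowledge the complete amplitude has not been calculated before.

In the next section we fix the kinematics and define the distributions. We then
sum all tree diagrams at order $1/Q^2$. The section after that contains the
explicit result, its decomposition in geometric twist, the analysis of the real
photon limit and several checks. The twist-3 part is derived in the Appendix.

\section*{\normalsize\bf Compton amplitude and parton distributions}

The process $\gamma^*(q)+N(p)\to\gamma^{(*)}(q')+N(p')$ is described by
\begin{equation}
\cA^{\mu\nu}=i\int d^4x\,e^{-iqx}\langle p'|T\,j^\mu(x)j^\nu(0)|p\rangle .
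\end{equation}
The sign is that of \cite{BJM25} and opposite to that of \cite{KM}. We consider
one massless quark of unit charge; flavours are to be summed with the weights
$e_q^2$. We write $P=(p+p')/2$, $\Delta=p'-p$, $t=\Delta^2$, and $\ab=1-a$,
$\yb=1-y$ for scalar variables.

Following \cite{BMP}, we let the photon momenta span the longitudinal plane. With
light-like vectors $n,\nb$ such that $n\cdot\nb=1$,
\begin{equation}\label{kin}
q=-a\,\nb+(\kappa-t/2)\,n,\qquad q'=\ab\,\nb+\kappa\,n,\qquad
\Delta\cdot n=-1,\qquad P\cdot n=\frac1{2\xi}.
\end{equation}
The Bjorken limit is $\kappa\to+\infty$ at fixed $a,\xi,t$. Since
$q'^2=2\ab\kappa$, DVCS corresponds to
\begin{equation}
a=1,\qquad \kappa=-(qq')=\tfrac12(Q^2+t),\qquad n=-q'/(qq').
\end{equation}
In a frame where $n\propto(1,0,0,-1)$ and $\nb\propto(1,0,0,1)$, let
$\eps=(0,1,ih,0)/\sqrt2$ with $h=\pm1$. The two helicity-flip amplitudes are
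\begin{equation}
\cA=\eps_\mu\eps_\nu\cA^{\mu\nu}.
\end{equation}
A different choice of the longitudinal plane, such as that of \cite{KM}, adds to
$\cA$ the known twist-2 and twist-3 amplitudes times kinematic factors
\cite{BMMP}.

A subscript $n$, $\nb$ or $\eps$ denotes contraction with that vector, and
$[D_\mu,D_\nu]=-igG_{\mu\nu}$. We need the projectors
\begin{equation}
\Gamma=\tfrac12(1+h\gamma_5),\quad \Gamma'=1-\Gamma,\quad
\Lambda_+=\tfrac12\gamma_\nb\gamma_n,\quad
\Lambda_-=\tfrac12\gamma_n\gamma_\nb .
\end{equation}
In the Weyl representation one finds $\gamma_n\gamma_\eps\Gamma=0$. Hence
$\gamma_\eps\Lambda_+\Gamma=\gamma_\eps\Lambda_-\Gamma'=0$, or
\begin{equation}\label{proj}
\gamma_\eps\Lambda_-=\gamma_\eps\Gamma,\qquad
\gamma_\eps\Lambda_+=\gamma_\eps\Gamma' .
\end{equation}
The Dirac equation and
$[\gamma_\eps\gamma_n,\gamma^\mu]=2n^\mu\gamma_\eps-2\eps^\mu\gamma_n$ give
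\begin{equation}\label{eom}
\gamma_n\Gamma D_\eps\psi=\gamma_\eps\Gamma D_n\psi,\qquad
\pbar\lD_\eps\gamma_n\Gamma'=\pbar\lD_n\gamma_\eps\Gamma' .
\end{equation}

We abbreviate $\psi(z)=\psi(zn)$ and
$\langle\dots\rangle=\langle p'|\dots|p\rangle$, and do not show the straight
gauge links. For $\ell=n$ or $\eps$ define
\begin{align}
O_\ell(z)&=\langle\pbar(0)\gamma_\ell\Gamma\psi(z)
 -\pbar(z)\gamma_\ell\Gamma'\psi(0)\rangle ,\nonumber\\
S_\ell(v,z)&=\langle\pbar(0)\,gG_{n\eps}(v)\gamma_\ell\Gamma\psi(z)
 +\pbar(z)\,gG_{n\eps}(v)\gamma_\ell\Gamma'\psi(0)\rangle ,\label{defs}\\
X(z)&=i\,\langle\pbar(0)\gamma_\eps\Gamma (D_\eps\psi)(z)
 -(\pbar\lD_\eps)(z)\gamma_\eps\Gamma'\psi(0)\rangle .\nonumber
\end{align}
The corresponding distributions, which have compact support, are denoted by the
same letters:
\begin{equation}
O_\ell(z)=\int dy\,e^{-iyz}O_\ell(y),\qquad
S_\ell(v,z)=\int dy\,dw\,e^{-iyz-iwv}S_\ell(y,w),
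\end{equation}
and likewise for $X$. The usual momentum fraction is $x=\xi(2y-1)$, so that
$y=1,0$ are the points $x=\pm\xi$. If
$\langle\pbar(0)\gamma_\ell\psi(z)\rangle=\int dx\,e^{-iyz}F_\ell(x)$, and
$\widetilde F_\ell$ is defined in the same way with $\gamma_\ell\gamma_5$, then
\begin{equation}\label{OF}
O_\ell(y)\,dy=\big[F_\ell^{\rm odd}(x)+h\widetilde F^{\rm even}_\ell(x)\big]dx ,
\end{equation}
where the superscripts denote the odd and even parts in $x$. Thus $O_n$ contains
the twist-2 GPDs $H,E,\widetilde H,\widetilde E$, and $O_\eps$ contains the
transverse GPDs of the longitudinal amplitude \cite{tw3}. The three-parton
distributions $S_n$ and $S_\eps$ have collinear twist three and four,
respectively.

The shift $n\to n+s\eps$ preserves $n^2=n\cdot\eps=0$ and $\Delta\cdot n=-1$. We
denote its generator by
\begin{equation}
\delta=\eps\cdot\frac{\partial}{\partial n}.
\end{equation}
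In any covariant parametrization of (\ref{defs}), $\delta$ replaces an explicit
$n$ by $\eps$. On the scalar functions it acts as $P_\eps D_\xi$, where
$D_\xi=-2\xi^2\partial/\partial\xi$ at fixed $y,w,t$. It therefore introduces no
new nonperturbative input. Variations of $n$ were used to derive WW relations
in \cite{AT,BJM17}.

\section*{\normalsize\bf Photon helicity-flip amplitude at tree level}

We use the background field method \cite{BB}. In a tree diagram the large
momentum flows from one current to the other along a single chain of quark and
gluon propagators, each taken in the background gluon field. Neighbouring
propagators meet at a vertex with a background quark field. The shortest chain
gives the handbag diagrams with any number of gluons attached,
\begin{equation}\label{hb}
\cA_{\rm handbag}=-\sum_{k=q,\,-q'}\Big\langle\pbar\,\gamma_\eps\,
\frac1{\gamma\cdot\Pi}\,\gamma_\eps\,\psi\Big\rangle,\qquad \Pi=iD+k .
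\end{equation}
For $k=q$ we have $\Pi_n=iD_n-a+i0$ and $\Pi_\nb=\kappa+O(1)$. For $k=-q'$ we
have $\Pi_n=iD_n-\ab-i0$ and $\Pi_\nb=-\kappa+O(1)$. In both cases the
transverse part of $\gamma\cdot\Pi$ is $\pi=i\gamma_\perp\cdot D_\perp$. For
large $|a|$ all the steps below are identities between series of local
operators, and other values of $a$ are reached by analytic continuation.

With $\Psi_\pm=\Lambda_\pm\Psi$, the equation $(\gamma\cdot\Pi)\Psi=\eta$ reads
\begin{equation}
2\Pi_n\Psi_-+\gamma_n\pi\Psi_+=\gamma_n\eta,\qquad
2\Pi_\nb\Psi_++\gamma_\nb\pi\Psi_-=\gamma_\nb\eta .
\end{equation}
Solving it by iteration, as in the inclusive case \cite{EFP}, we get
\begin{align}\label{prop}
\frac1{\gamma\cdot\Pi}=\frac{\gamma_n}{2\Pi_n}\pm\frac1{2\kappa}\Big[&
\gamma_\nb+\Lambda_+\pi\,\Pi_n^{-1}+\Lambda_-\Pi_n^{-1}\pi\nonumber\\
&-\tfrac12\gamma_n\Pi_n^{-1}\pi^2\,\Pi_n^{-1}\Big]+O(\kappa^{-2}).
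\end{align}
The matrices $\gamma_n$ and $\gamma_\nb$ vanish between two factors
$\gamma_\eps$. So does $\pi^2$, which is a combination of
$\gamma_\eps\gamma_{\eps^*}$ and $\gamma_{\eps^*}\gamma_\eps$. Using
$\gamma_\eps\pi\gamma_\eps=2iD_\eps\gamma_\eps$ and (\ref{proj}), we are left with
\begin{equation}\label{sand}
\gamma_\eps\frac1{\gamma\cdot\Pi}\gamma_\eps=\pm\frac1\kappa\,\gamma_\eps
\Big[\Gamma\,\Pi_n^{-1}\,iD_\eps+\Gamma'\,iD_\eps\,\Pi_n^{-1}\Big]
+O(\kappa^{-2}).
\end{equation}

Longer chains do not contribute at this order. By (\ref{prop}) a quark
propagator is $O(1)$. In the background Feynman gauge a gluon propagator is
proportional to $g_{\mu\nu}/(\kappa\Pi_n)+O(\kappa^{-2})$. At order $1/\kappa$
the only other chain is therefore quark-gluon-quark, with the leading term of
each propagator. It gives four-quark operators which are scalar products of two
bilinears, each with the Dirac structure $\gamma_\eps\gamma_n\gamma_\mu$ or
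$\gamma_\mu\gamma_n\gamma_\eps$. Such a vector is orthogonal to $n$ and $\eps$,
and hence lies in the plane spanned by $n$ and $\eps$. All scalar products in
this plane vanish.

It remains to insert (\ref{sand}) in (\ref{hb}). A field at $z$ together with
its link equals $e^{zD_n}$ acting on the field at the origin, so in the $\Gamma$
term $iD_n$ becomes $y$. In the $\Gamma'$ term we integrate by parts. Because
$\Delta\cdot\eps=0$ and $\Delta\cdot n=-1$, this turns $iD_\eps$ into
$-i\lD_\eps$ and $iD_n$ into $\yb$. The difference of the two poles is invariant
under $y\to\yb$. The sum of all tree diagrams is thus
\begin{equation}\label{AX}
\cA=-\frac1\kappa\Big[\widehat X(a-i0)-\widehat X(\ab+i0)\Big]+O(\kappa^{-2}),
\qquad \widehat X(a)=\int dy\,\frac{X(y)}{y-a}.
\end{equation}
A hat will always denote this Cauchy transform.

\section*{\normalsize\bf Photon helicity-flip amplitude beyond the
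Wandzura-Wilczek approximation}

We now express $X$ through the other distributions. Integrating by parts in
$\delta e^{zD_n}=\int_0^zdv\,e^{vD_n}D_\eps e^{(z-v)D_n}$ gives
\begin{equation}
\delta e^{zD_n}=z\,e^{zD_n}D_\eps
+i\int_0^zdv\,v\,e^{vD_n}\,gG_{n\eps}\,e^{(z-v)D_n}.
\end{equation}
For the conjugate field the last term has the opposite sign. Applying this to
(\ref{defs}) and using (\ref{eom}), we obtain
\begin{align}
\delta O_n(z)&=\frac{d}{dz}\big[zO_\eps(z)\big]+i\int_0^zdv\,v\,S_n(v,z),
\nonumber\\
\delta O_\eps(z)&=-izX(z)+i\int_0^zdv\,v\,S_\eps(v,z).
\end{align}
The solution regular at $z=0$ is
\begin{align}
O_\eps(z)&=\int_0^1d\alpha\,\delta O_n(\alpha z)+B(z),&
B(z)&=-\frac iz\int_0^zdz'\!\int_0^{z'}\!dv\,v\,S_n(v,z'),\label{B}\\
X(z)&=\frac iz\,\delta O_\eps(z)+R(z),&
R(z)&=\frac1z\int_0^zdv\,v\,S_\eps(v,z).\label{R}
\end{align}
Equation (\ref{B}) is the known splitting of the transverse GPDs into a WW part
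and a genuine twist-3 part $B$ \cite{tw3}. Since $B(z)=O(z^2)$, the moments
$\int dy\,B$ and $\int dy\,yB$ vanish.

To take the Cauchy transform we introduce
\begin{equation}
L_a(y)=\ln\Big(1-\frac ya\Big),\qquad
M_a(y)=\int_0^1d\alpha\,L_a(\alpha y)=\Big(1-\frac ay\Big)L_a(y)-1,
\end{equation}
and, for any function $f$,
\begin{equation}
(\cK f)(y,w)=\int_0^1d\beta\,\beta f''(y+\beta w)
=\frac{f'(y+w)}{w}-\frac{f(y+w)-f(y)}{w^2}.
\end{equation}
The local operator in $O_\eps(z=0)$ does not depend on $n$, so
$\int dy\,\delta O_\eps(y)=0$. In the first term of (\ref{R}) we may therefore
replace $(i/z)e^{-iyz}$ by $(i/z)(e^{-iyz}-1)=\int_0^ydy'e^{-iy'z}$. This gives
\begin{equation}\label{two}
\widehat X(a)=\int dy\,L_a(y)\,\delta O_\eps(y)+\widehat R(a).
\end{equation}
In $R$ we put $v=\beta z$, and in $B$ we put $z'=\alpha z$, $v=\beta z'$. Each
remaining factor $z$ acts as $i\,d/dy$ on the coefficient function. Hence
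$\widehat R=i\int(\cK L_a)S_\eps$ and
$\int L_a\,\delta B=i\int(\cK M_a)\,\delta S_n$, and we arrive at the complete
amplitude:
\begin{equation}\label{main}
\boxed{\;
\cA=-\frac1\kappa\bigg\{\int dy\,M\,\delta^2O_n
+i\int dy\,dw\,\Big[(\cK M)\,\delta S_n+(\cK L)\,S_\eps\Big]\bigg\}\;}
\end{equation}
with $L=L_{a-i0}-L_{\ab+i0}$ and $M=M_{a-i0}-M_{\ab+i0}$. Additive constants in
$L$ and $M$ drop out, including the $\ln\ab$ which appears as $a\to1$. For DVCS
one can take
\begin{equation}\label{LM}
L(y)=\ln(\yb-i0)-\ln(y-i0),\qquad
M(y)=-\frac{\yb}{y}\ln(\yb-i0)-\ln(y-i0).
\end{equation}

Equation (\ref{main}) is our principal result. Its first term is the WW
approximation $\cA^{(2)}$, and the rest contains a single gluon field strength.
A second gluon, expected in \cite{KM}, is not required, because the other unit
of angular momentum can be orbital. Two-gluon operators would appear if $\delta$
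were applied to the links in $S_n$. They need not be introduced separately, since
$\delta S_n$ is known once $S_n$ is known as a function of $\xi$.

\medskip\noindent{\it Separation of twists.}
The distribution $S_\eps$ still contains twist-3 operators, just as $O_\eps$
contains twist-2 ones. In the Appendix we use conformal symmetry to split
\begin{equation}
\cA=\cA^{(2)}+\cA^{(3)}+\cA^{(4)}.
\end{equation}
Here $\cA^{(3)}$ collects the operators of geometric twist three with all their
total derivatives, and $\cA^{(4)}$ is of pure twist four. It turns out that
$\cA^{(3)}$ depends on $S_n$ only through the two-point function $B$. The result
for general $a$ is Eq.~(\ref{X3}), and for DVCS it becomes
\begin{equation}\label{A3}
\boxed{\;
\cA^{(3)}=-\frac2\kappa\int dy\,(3y-1)\big[\ln(y-i0)+\ln(\yb-i0)\big]\,
\delta B(y)\;}
\end{equation}
Thus the ordinary twist-2 and twist-3 quark GPDs determine
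$\cA^{(2)}+\cA^{(3)}$. The remainder $\cA^{(4)}$ is the quark-gluon part of
(\ref{main}) minus (\ref{A3}). The three contributions start with local
operators of dimension four, five and six, respectively.

\medskip\noindent{\it Factorization for a real photon.}
We have to decide whether $\widehat X(a)$ has finite limits at $a=1$ and $a=0$.
As at leading twist, this depends on the regularity of the distributions. We
assume throughout that
\begin{equation}\label{Lp}
\delta^2O_n(y)\ \mbox{and}\ \delta B(y)\ \mbox{belong to}\ L^p\
\mbox{for some}\ 1<p<\infty .
\end{equation}
This allows jumps and logarithmic singularities at $x=\pm\xi$. Note that
$\delta$ differentiates along these lines and not across them. By (\ref{B}) and
Minkowski's inequality, $\delta O_\eps\in L^p$ as well. The function $\ln(y-a)$
depends continuously on $a$, in each closed half-plane, in the dual norm on any
bounded interval. The first term of (\ref{two}) is therefore continuous up to
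the real axis. The Appendix shows that (\ref{Lp}) also suffices for (\ref{A3}).

The delicate term is $\widehat R$. Its kernel $\cK L$ scales as the inverse
square of the distance from the points $(y,w)=(0,0)$ and $(1,0)$, where a quark
and the gluon are both soft. Moreover $S_\eps$ contains a bad component of the
quark field, so it should be allowed to jump at $y=0$. We give two independent
criteria.

(i) Suppose that, for $v$ between $0$ and $z$,
\begin{equation}\label{decay}
|S_\eps(v,z)|\le\frac{C}{(1+|v|)^{\mu}\,(1+|z-v|)^{\nu}},\qquad
\mu<2,\quad\nu<1,\quad\mu+\nu>2 .
\end{equation}
Then (\ref{R}) gives $|R(z)|\le C'|z|^{1-\mu-\nu}$, which is integrable at
infinity. Consequently
\begin{equation}
\widehat R(a\mp i0)=\mp i\int_0^\infty dz\,e^{\mp iaz}R(\mp z)
\end{equation}
converges absolutely and is continuous in $a$, and the DVCS amplitude is finite.
For orientation, the usual end-point counting assigns the decay $|z|^{-2j}$ to a
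field of conformal spin $j$ \cite{BKM}. The two quark fields in $S_\eps$ have
$j=1$ and $j=1/2$, which suggests that $\mu+\nu$ can be taken close to $3$.

(ii) Suppose instead that $S_\eps(y,w)=S_0(y,w)+\theta(y)J(w)$, with both terms
supported in a bounded range of $w$. Let $S_0$ be H\"older continuous in $y$,
uniformly in $w$, and let $J$ be H\"older continuous on each side of $w=0$, with
an exponent $0<\lambda<1$. Then {\it the DVCS amplitude is finite if and only if}
\begin{equation}\label{crit}
J(+0)=J(-0).
\end{equation}
To prove this, we write (\ref{R}) in momentum space and integrate by parts
in $\beta$:
\begin{equation}
R(y)=i\int\frac{dw}{w}\int_0^1d\beta\,
\big[S_\eps(y-w,w)-S_\eps(y-\beta w,w)\big].
\end{equation}
For $S_0$ the bracket is $O(|w|^\lambda)$, and between two points $y,y'$ it
changes by at most $C\min(|w|,|y-y'|)^\lambda$. This part of $R$ is thus
H\"older continuous with any exponent below $\lambda$. For $\theta(y)J(w)$ the
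integral over $\beta$ is nonzero only if $w/y>1$, and this part of $R$ equals
\begin{equation}
-i\int_1^\infty\frac{d\tau}{\tau^2}\,J(\tau y).
\end{equation}
It is H\"older continuous on each side of $y=0$, where it jumps by
$-i[J(+0)-J(-0)]$. The Cauchy transform of a H\"older continuous function is
continuous up to the real axis. Hence $\widehat R(a)$ has a limit at $a=1$, and
near $a=0$ it equals $i[J(+0)-J(-0)]\ln(-a)$ plus a term which has a limit. This
proves the statement.

A discontinuity at zero quark momentum is therefore harmless, unless its size
is itself discontinuous at zero gluon momentum. Every conformal partial wave of
$S_\eps$ has the form $w^2(1-y-w)$ times a polynomial on the triangle
$y,w\ge0$, $y+w\le1$ \cite{BKM}. All of them satisfy (\ref{crit}).

\medskip\noindent{\it The WW limit.}
Let us compare the first term of (\ref{main}) with the literature. Inserting
(\ref{OF}) and (\ref{LM}) and using the symmetry under $y\to\yb$, we find
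\begin{equation}
\cA^{(2)}=\frac{\delta^2}{(qq')}\int dx\,\Big[F_n^{\rm odd}\,T_{11}
-h\widetilde F_n^{\rm even}\,T_{10}\Big],\quad
T_{11}=\Big(2-\frac1y\Big)\ln\yb,\quad T_{10}=\frac{\ln\yb}y .
\end{equation}
For a nucleon of mass $m$ one has $F_n=V_n(H+E)-(VP)E/(2\xi m^2)$, where
$V^\mu=\bar U(p')\gamma^\mu U(p)$. The vector part of $(qq')\cA^{(2)}$ is then
\begin{equation}
\big(2V_\eps P_\eps D_\xi+V_nP_\eps^2D_\xi^2\big)\!\int\! dx\,(H+E)^{\rm odd}\,T_{11}
-\frac{(VP)}{m^2}P_\eps^2D_\xi^2\!\int\!\frac{dx}{2\xi}\,E^{\rm odd}\,T_{11},
\end{equation}
and the axial part is analogous. The vectors $\eps^\pm$ of \cite{BJM25} have
$h=\mp1$ and $P_\eps^2=|P_\perp|^2/2$. With this identification we reproduce the
$1/Q^2$ terms of all six invariant amplitudes in Eqs.~(30), (31) of that paper.

\medskip\noindent{\it The lowest quark-gluon operator.}
Let $s_\ell=\langle\pbar\,gG_{n\eps}\gamma_\ell\psi\rangle$ be the local matrix
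elements, so that $s_\eps=\delta s_n$. The lowest conformal wave is
$S_n=360\,yw^2(1-y-w)\,s_n$ on the triangle. It gives
$B=10i\,s_n\,(y^2\yb^3)''$ for $0<y<1$, and (\ref{A3}) yields
\begin{equation}\label{d2}
\cA^{(3)}\Big|_{\rm lowest\ wave}=-\frac{16\,i}{3\,(Q^2+t)}\,
\langle p'|\pbar\,gG_{n\eps}\gamma_\eps\psi|p\rangle .
\end{equation}
This is a Lorentz component of the colour Lorentz force operator, whose forward
matrix element is the moment $d_2$ of polarized deep inelastic scattering. Its
form factors were defined in \cite{ABS}, and three of them have been calculated
on the lattice \cite{latt}.

Since (\ref{main}) is an operator statement, it also applies to
$\gamma^*\gamma\to f_2$. In the notation of \cite{BKSV}, $O_\eps\propto g_v-g_a$.
The power correction to the helicity-two form factor given there, in Eqs.~(4.3)
and (4.11), corresponds to the first term of (\ref{two}). It is proportional to
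$2-\zeta_3+\frac3{16}(\omega_3-\widetilde\omega_3)$. The two twist-3 couplings
multiply the shapes $B\propto(y^2\yb^3)''$ and $(y^3\yb^4)'''$. The integrals of
these shapes with $L$ are $1/6$ and $1/2$. Their integrals with the full
coefficient function $2(3y-1)\ln(y\yb)$ are $4/15$ and $3/2$. The combination
therefore becomes
\begin{equation}
2-\frac85\,\zeta_3+\frac9{16}\,(\omega_3-\widetilde\omega_3),
\end{equation}
to which the pure twist-4 part has to be added.

\section*{\normalsize\bf Summary and conclusions}

We have obtained the full tree-level photon helicity-flip amplitude at order
$1/Q^2$, Eq.~(\ref{main}), for any target and any ratio of photon virtualities.
Four-quark diagrams vanish, and three-parton distributions are sufficient to
describe everything beyond the WW approximation. The twist-3 part, Eq.~(\ref{A3}),
involves only GPDs which are already present at order $1/Q$.

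The accuracy of the WW approximation is thus controlled first of all by twist-3
correlations, beginning with the operator (\ref{d2}). They enter at the same
order in $1/Q$ and $\alpha_s$ as the kinematic term, and they are part of the
background in a measurement of gluon transversity.

The amplitude is finite for a real photon under (\ref{Lp}) together with either
(\ref{decay}) or the conditions of criterion (ii). These are assumptions about
nonperturbative functions, and we have not derived them from QCD. Factorization
beyond tree level is not addressed here. It would require an analysis of the
soft and photon-collinear regions, like the one made at order $1/Q$ in \cite{SS}.

\section*{\normalsize\bf APPENDIX: Twist-3 part of the helicity-flip operator}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Conformal symmetry was used to isolate lower-twist descendants in baryon
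distribution amplitudes in \cite{BMR}. Here we apply the same idea to the
operator $X$ and solve the resulting equations in closed form. Until further
notice the symbols of (\ref{defs}) stand for operators. We treat the $\Gamma$
terms, with $\pbar$ at $z_1$ and $\psi$ at $z_2$. The $\Gamma'$ terms are their
charge conjugates and obey the same equations.

All our operators are built from fields and derivatives in the null plane
$x=zn+s\eps$. Four generators of the complexified conformal algebra act on this
plane as
\begin{equation}
{\bf p}=\partial_s,\qquad \delta=z\partial_s,\qquad
{\bf m}=s\partial_z,\qquad {\bf k}=s(z\partial_z+s\partial_s).
\end{equation}
They are a translation, two Lorentz generators and a special conformal
generator. The first two raise the collinear twist by one unit and the last two
lower it.

For $x^2=0$ the special conformal variation of a quark field is
$[2(b\cdot x)(x\cdot\partial+1)+(\gamma\cdot b)(\gamma\cdot x)]\psi$. Combining
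this and the Lorentz transformations with $\gamma_n\gamma_\eps\Gamma=0$, one
finds that $\psi_\ell=\gamma_\ell\Gamma\psi$ transforms as a one-form on the
plane. The component of $\pbar$ which multiplies it transforms under a vector
field $W$ as $W+\frac23\,{\rm div}\,W$, and $G_{n\eps}$ is a two-form. On the
ray $s=0$, therefore, ${\bf m}$ and ${\bf k}$ annihilate $\pbar$, $\psi_n$,
$G_{n\eps}$ and the links, whereas
\begin{equation}\label{low}
{\bf m}\,\psi_\eps(z)=\psi_n(z),\qquad {\bf k}\,\psi_\eps(z)=z\,\psi_n(z).
\end{equation}

An operator annihilated by ${\bf m}$ and ${\bf k}$ contains no descendants of
operators of lower twist; this is what we mean by pure twist. Examples are
$O_n$, $S_n$ and $B$. We look for a decomposition $X=X^{(2)}+X^{(3)}+X^{(4)}$ in
which $X^{(2)}$ is the WW term, $X^{(3)}$ is obtained from twist-3 operators by
$\delta$ and ${\bf p}$, and ${\bf m}X^{(4)}={\bf k}X^{(4)}=0$.

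Let
\begin{equation}
T=\partial_1+\partial_2,\qquad N=z_1\partial_1+z_2\partial_2,\qquad
S_+=z_1^2\partial_1+z_2^2\partial_2+2z_1+z_2 .
\end{equation}
On operators, the commutators $[{\bf m},{\bf p}]$, $[{\bf m},\delta]$,
$[{\bf k},{\bf p}]$ and $[{\bf k},\delta]$ act as the vector fields
$\partial_z$, $z\partial_z-s\partial_s$, $z\partial_z+2s\partial_s$ and
$z(z\partial_z+s\partial_s)$. These preserve the splitting (\ref{B}), so they
act on $B(z_1,z_2)$ as they do on $O_\eps(z_1,z_2)$. We obtain
\begin{equation}\label{comm}
{\bf m}{\bf p}B=TB,\quad {\bf m}\delta B=(N-1)B,\quad
{\bf k}{\bf p}B=(N+4)B,\quad {\bf k}\delta B=S_+B .
\end{equation}

Put $Z=X-X^{(2)}$. At $z_1=0$, $z_2=z$ we have $Z=(i/z)\,\delta B+R$. From
(\ref{low}) and (\ref{B}), ${\bf m}R=(i/z)\,\partial_z(zB)$ and
${\bf k}R=i\,\partial_z(zB)$. Together with (\ref{comm}) this gives
\begin{equation}
{\bf m}Z=2i\,\partial_2B,\qquad {\bf k}Z=2i\,\partial_2\,z_2B
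\end{equation}
at $z_1=0$, and by translation for all $z_1$. We now set
$X^{(3)}=U_1\,\delta B+U_2\,{\bf p}B$, where $U_{1,2}$ act on the dependence on
$z_1,z_2$. Then $X^{(4)}=Z-X^{(3)}$ has pure twist provided that
\begin{equation}\label{sys}
U_1(N-1)+U_2T=2i\,\partial_2,\qquad U_1S_++U_2(N+4)=2i\,\partial_2z_2 .
\end{equation}
The second equation determines $U_2$. Since $T(N+3)=(N+4)T$, the first is then
equivalent to
\begin{equation}\label{U1}
U_1\,\cC=2i\,\partial_2(z_{12}\partial_1+3),\qquad z_{12}=z_1-z_2,
\end{equation}
where
\begin{equation}
\cC=(N-1)(N+3)-S_+T=-z_{12}^2\partial_1\partial_2
+z_{12}(\partial_1-2\partial_2)-3 .
\end{equation}
This operator commutes with $T$ and preserves the degree of a polynomial. It is
triangular with respect to the power $j$ of $z_{12}$, with diagonal elements
$(j-1)(j+3)$. Only $j\ge2$ occurs in $B$, so $\cC$ is invertible there and
(\ref{sys}) has a unique solution.

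At lowest order $\delta B=-\frac i6z_{12}^2s_\eps$, and both $Z$ and $X^{(3)}$
equal $\frac23(z_2-z_1)s_\eps$. Hence $X^{(4)}$ starts at second order in
$z_{1,2}$, that is, with operators of dimension six.

We now take matrix elements. The term ${\bf p}B$ drops out because
$\Delta\cdot\eps=0$. Let $Y=\cC^{-1}\delta B$. Applying $\cC$ and the right-hand
side of (\ref{U1}) to $e^{-i(\yb z_1+yz_2)}$, we find for any polynomial $c(y)$
\begin{align}
\int dy\,c\,\delta B&=-\int dy\,Y\,\big[y\yb\,c''+(1-3y)c'+3c\big],\nonumber\\
\int dy\,c\,X^{(3)}&=2\int dy\,Y\,\big[-y\yb\,c'+(4y-1)c\big].
\end{align}
Only the moments of $Y$ are used here, and the first two of them vanish. With
$c=1/(y-a)$, understood as a series in $1/a$, these relations become
\begin{equation}\label{ode}
a\ab\,\widehat Y''+\ab\,\widehat Y'+4\widehat Y=-\phi'',\qquad
\tfrac12\widehat X^{(3)}=a\ab\,\widehat Y'+2a\widehat Y ,
\end{equation}
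where
\begin{equation}
\phi(a)=\int dy\,(y-a)L_a(y)\,\delta B(y),\qquad
\phi'(a)=-\int dy\,L_a(y)\,\delta B(y),
\end{equation}
and $\phi''$ is the Cauchy transform of $\delta B$.

Define $\Omega=\frac12\widehat X^{(3)}+\phi'$. Differentiating the second
equation in (\ref{ode}) and using the first gives
$\Omega'=a\widehat Y'-2\widehat Y$. The first equation times $1-3a$ is a total
derivative. It integrates to $(1-3a)\Omega+2a\widehat Y=-3\phi$, with no
constant because every term is $O(1/a)$. Eliminating $\widehat Y$ and
$\widehat Y'$, we get
\begin{equation}
a\ab\,\Omega'+(2a-1)\,\Omega=3\phi-a\phi' .
\end{equation}
The homogeneous solution $a\ab$ does not vanish at infinity, so
\begin{equation}\label{X3}
\widehat X^{(3)}(a)=-2\phi'(a)-2a\ab\int_a^\infty db\;
\frac{3\phi(b)-b\,\phi'(b)}{b^2(1-b)^2}.
\end{equation}
The path runs vertically to infinity in the half-plane which contains $a$. This
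expression sums the series and continues it to both half-planes. Inserted in
(\ref{AX}), it gives $\cA^{(3)}$ for two virtual photons.

Under (\ref{Lp}) the functions $\phi$ and $\phi'$ are bounded and continuous up
to the real axis. The measure $\ab\,db/(1-b)^2$ on the path has integral $-1$
and uniformly bounded variation, and it concentrates at $b=1$ as $a\to1$.
Similarly, $a\,db/b^2$ has integral $1$ and concentrates at $b=0$ as $a\to0$.
Therefore
\begin{align}
\widehat X^{(3)}(1-i0)&=6\phi(1)-4\phi'(1)
=2\int dy\,(3y-1)\ln(\yb-i0)\,\delta B(y),\nonumber\\
\widehat X^{(3)}(+i0)&=-6\phi(0)-2\phi'(0)
=-2\int dy\,(3y-1)\ln(y-i0)\,\delta B(y),\label{ends}
\end{align}
which proves (\ref{A3}).

As a check, we compute the lowest conformal wave directly from (\ref{two}).
Place the three fields of $S_\ell$ at $z_1,z_2,z_3$, and let $N$, $T$ and $S_+$
now refer to three points with conformal spins $1,\frac32,1$. Relations
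(\ref{comm}) hold for $S_n$ with $N+1$ and $N+6$ in place of $N-1$ and $N+4$,
while ${\bf m}S_\eps=S_n$ and ${\bf k}S_\eps=z_3S_n$. The operator
$(N+1)(N+5)-S_+T$ equals $5$ on the lowest wave. The twist-3 part of $S_\eps$ is
then $\frac15(N+5-z_3T)\,\delta S_n$, or
\begin{equation}
S_\eps(y,w)=72\,w^2\,(1-y)(1-y-w)\,s_\eps
\end{equation}
on the triangle. Elementary integrals give, for the two terms of (\ref{two}),
\begin{equation}
\widehat X^{(3)}(1)=-i\Big(\frac56+\frac92\Big)s_\eps,\qquad
\widehat X^{(3)}(0)=-i\Big(\frac52+\frac{11}2\Big)s_\eps .
\end{equation}
Equation (\ref{ends}) with $\delta B=10i\,s_\eps(y^2\yb^3)''$ gives
$-\frac{16}3is_\eps$ and $-8is_\eps$, in agreement with both values.

\end{document}
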